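\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}{Open Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PV}{\mathsf{PV}}
\newcommand{\APX}{\mathsf{APX}}
\newcommand{\APC}{\mathsf{APC}}
\newcommand{\AC}{\mathsf{AC}}
\newcommand{\Log}{\mathsf{Log}}
\newcommand{\Err}{\mathsf{Err}}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\Pp}{\mathsf{P}}
\newcommand{\Ef}{\widehat{\mathbb{E}}}
\newcommand{\zo}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}

\title{Near-Optimal $\AC^0$ Lower Bounds in Polynomial-Time Reasoning}
\author{Claude}
\date{Autonomous unpublished manuscript}

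\begin{document}
\maketitle

\begin{abstract}
Chen, Li, Oliveira, and Williams (2026) showed that Cook's theory $\PV_1$ proves that Parity has no circuits of polynomial size and constant depth, and that their theory $\APX_1$ proves the corresponding average-case statement. We strengthen both theorems.

We show that $\PV_1$ proves that a circuit of size $s$ and depth $d$ for $n$-bit Parity satisfies $d\cdot(\log\log s)^2=\Omega(\log n)$. Thus constant-depth circuits need size $2^{2^{\Omega(\sqrt{\log n})}}$, which exceeds every quasi-polynomial. Polynomial-size circuits need depth $\Omega(\log n/(\log\log n)^2)$, which is within a factor $O(\log\log n)$ of the truth. The main ingredient is a deterministic polynomial-time switching lemma for DNFs of logarithmic width, whose correctness is provable in $\PV_1$.

We also show that $\APX_1$ proves H\aa stad's optimal size bound $2^{\Omega(n^{1/(d-1)})}$, together with an average-case version that is optimal for every advantage that is at least inverse-polynomial in the circuit size. Neither proof uses a pigeonhole principle.
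\end{abstract}

\section{Introduction}

\subsection{Overview}

A circuit lower bound says that every small circuit errs on some input. Bounded arithmetic asks what kind of reasoning is needed to prove this. A proof in Cook's theory $\PV_1$ \cite{Coo75} supplies a deterministic polynomial-time algorithm that finds the error, and a correctness argument that uses only polynomial-time concepts. The theory $\APX_1$ of Chen, Li, Oliveira, and Williams \cite{CLOW26} adds a symbol $\Pp_\delta(C)$ for the acceptance probability of a circuit $C$, up to additive error $\delta$. Je\v r\'abek's stronger theory $\APC_1$ \cite{Jer07} adds a weak pigeonhole principle to $\PV_1$.

The parity function $\oplus_n$ is the basic test case. Following \cite{FSS84,Ajt83,Yao85}, H\aa stad \cite{Has86} proved that depth-$d$ circuits for $\oplus_n$ have size $2^{\Omega(n^{1/(d-1)})}$, and that polynomial-size circuits have depth $\Omega(\log n/\log\log n)$. Both bounds are tight. We consider the succinct formalization, in which the theory is given the circuit but cannot list its $2^n$ inputs. Here the first proofs relied on weak pigeonhole principles \cite{Kra95,MP20}. These were removed in \cite[Section 4.4]{CLOW26} for circuits of size $n^k$ and depth $d$, where $k$ and $d$ are constants fixed outside the theory. That work proves a worst-case bound in $\PV_1$ and an average-case bound in $\APX_1$. To our knowledge, these are the strongest such bounds known in the two theories.

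\paragraph{Summary of contributions.} In the results below, size and depth are variables of the theory.
\begin{enumerate}
\item \textbf{Worst-case bounds in $\PV_1$.} We go from polynomial size to beyond quasi-polynomial size, and from constant depth to nearly logarithmic depth.
\item \textbf{A feasible switching lemma.} We find, in deterministic polynomial time, a restriction that simultaneously simplifies a given list of DNFs of logarithmic width.
\item \textbf{Optimal bounds in $\APX_1$.} We obtain H\aa stad's size bound, also on average.
\end{enumerate}

\subsection{Main Contributions}

Circuits have unbounded fan-in AND and OR gates, and negations are free. The size counts the gates and the inputs. As usual, $n\in\Log$ means that $n$ is the length of a string. In formal statements, $\log x$ stands for $\lceil\log_2x\rceil$.

\subsubsection{Worst-Case Lower Bounds in $\PV_1$}

\begin{theorem}[Size-Depth Tradeoff for $\oplus_n$ in $\PV_1$]\label{thm:pv}
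There are an absolute constant $c$ and a $\PV$ function $\Err$ for which $\PV_1$ proves the following. Let $n,s,d\in\Log$ with $s\ge4$ and $d\ge1$, and let $C$ be a circuit with $n$ inputs, size at most $s$, and depth at most $d$. If
\[
n\ \ge\ 2^{\,c\cdot d\cdot(\log\log s)^2},
\]
then $x=\Err(C,1^s)$ is an $n$-bit string with $C(x)\neq\oplus_n(x)$.
\end{theorem}

So $\PV_1$ proves the size bound $2^{2^{\Omega(\sqrt{(\log n)/d})}}$. For $s=n^{O(1)}$ it proves the depth bound $\Omega(\log n/(\log\log n)^2)$. The worst-case theorem of \cite{CLOW26} is the case in which $s=n^{O(1)}$ and $d=O(1)$.

\begin{remark}[Refuters and propositional proofs]
The function $\Err$ is a single algorithm whose running time is a fixed polynomial in $s$, independent of $d$. Its correctness is a universal sentence, so Cook's translation \cite{Coo75} gives it Extended Frege proofs of size polynomial in $s$.
\end{remark}

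Theorem~\ref{thm:pv} does not reach H\aa stad's bound, which has $\log\log s$ in place of $(\log\log s)^2$.

\begin{open}
Does $\PV_1$ prove that depth-$d$ circuits for $\oplus_n$ have size $2^{n^{\Omega(1/d)}}$?
\end{open}

\subsubsection{Average-Case Lower Bounds in $\APX_1$}

With approximate counting the remaining gap closes. Let $T_C$ be the circuit that accepts $x$ if $C(x)=\oplus_n(x)$.

\begin{theorem}[H\aa stad's Bound for $\oplus_n$ in $\APX_1$]\label{thm:apx}
There is an absolute constant $c$ for which $\APX_1$ proves the following. Let $n,s,d,\eps^{-1},\delta^{-1}\in\Log$ with $\eps\le1/2$ and $d\ge 1$, and let $C$ be a circuit with $n$ inputs, size at most $s$, and depth at most $d$. If
\[
n\ \ge\ \bigl(c\log(s/\eps)\bigr)^{d-1}\cdot c\log(1/\eps),
\]
then $\Pp_\delta(T_C)\le\frac12+\eps+\delta$.
\end{theorem}

Constant $\eps$ gives the optimal size bound $2^{\Omega(n^{1/(d-1)})}$. For $\eps\ge s^{-O(1)}$, the hypothesis matches the optimal correlation bound $2^{-\Omega(n/(\log s)^{d-1})}$ of \cite{Has14,IMP12}, up to the value of $c$. For smaller $\eps$ our bound is weaker than theirs. The average-case theorem of \cite{CLOW26} is the case $s,\eps^{-1}=n^{O(1)}$ and $d=O(1)$.

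\subsection{Techniques}

\subsubsection{Halving the Width Deterministically (Theorem~\ref{thm:pv})}

The proof in \cite{CLOW26} looks for many disjoint terms in a DNF of constant width. We must handle width $m\approx\log s$. Here one needs about $2^m$ disjoint terms before one of them is likely to be satisfied, and there may be far fewer variables than that. H\aa stad's argument avoids disjointness, but it involves the probability that a long list of overlapping terms is falsified. We do not know how to compute that probability in polynomial time.

We follow instead the plan of Gopalan, Meka, and Reingold \cite{GMR13}: sparsify the DNF, reduce its width by a restriction, and repeat. A DNF of width $w$ becomes a DNF with $m^{O(w)}$ terms once every \emph{spread} family of terms is replaced by its common part. In \cite{GMR13} the sparsified DNF is an approximation under the uniform distribution. Our main step is to make sparsification \emph{exact}. In polynomial time, we fix half of the variables so as to satisfy a term in each of $2^{O(m)}$ spread families.

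A second-moment polynomial can be handled by conditional expectations, but it only guarantees that most of the families are satisfied. We therefore use $O(m)$ rounds, each of which fixes a very sparse set of variables. A second potential ensures that no family loses many terms in a round, so the families that are still unsatisfied remain spread.

After sparsification, few enough terms remain that we can list all obstructions to halving the width, and avoid them all. Each halving costs a factor $m^{O(1)}$ in the number of variables, and $O(\log m)$ halvings remove one layer of the circuit. This accounts for the term $(\log\log s)^2$.

\subsubsection{Switching Without Pigeonhole Principles (Theorem~\ref{thm:apx})}

Razborov's proof of the switching lemma \cite{Raz95} compresses bad restrictions. We run his decoder on a random completion of the restriction, a viewpoint used by Kelley \cite{Kel21} for derandomization. The compression argument then becomes two estimates for one circuit, obtained by fixing its inputs in two different orders. Each estimate follows from a greedy descent guided by $\Pp$. The descent extends the averaging argument and the Dueling Lemma of \cite[Section 3]{CLOW26} to adaptively chosen inputs.

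\subsection{Related Work}

\paragraph{Lower bounds in bounded arithmetic.} Razborov \cite{Raz95} formalized $\AC^0$ lower bounds in $\PV_1$ when the whole truth table is available. The succinct setting is treated by Kraj\'i\v cek \cite[Section 15.2]{Kra95} and by M\"uller and Pich \cite{MP20}. Korten, Li, Oliveira, and Ren \cite{KLOR26} recently showed that relativized $\APX_1$ does not prove the retraction weak pigeonhole principle. Hence there is no relativizing way to move encoding arguments into $\APX_1$. Conditional expectations \cite{Rag88} are used inside $\PV_1$ in \cite{CLOW26}, and in \cite{MT26} for the Lov\'asz Local Lemma.

\paragraph{Derandomized restrictions.} This subject goes back to Ajtai and Wigderson \cite{AW85}. For polynomial size and constant depth, good restrictions can be found in polynomial time \cite{AAIPR01,GW14}. The pseudorandom restrictions of \cite{GMR13,TX13,Kel21} apply to larger circuits, but at width $\log s$ they have superpolynomially many seeds. We are not aware of an earlier polynomial-time algorithm for the range covered by Theorem~\ref{thm:pv}.

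\paragraph{Spread families.} The sparsification in \cite{GMR13} uses Rossman's quasi-sunflowers \cite{Ros10}. We extract spread families by the standard maximal-kernel argument, as in \cite{ALWZ21}. Spread lemmas under limited independence have recently been studied for their use in lower bounds \cite{CFMSY26,She26}.

\section{Formal Setting}

\subsection{Notation}

\paragraph{Terms and restrictions.} A \emph{term} is a set of literals on distinct variables, and its \emph{width} is its cardinality. A DNF is a set of terms, and its width is the largest width of a term. A \emph{restriction} $\rho$ is a partial assignment, and the unassigned variables are \emph{free}. The DNF $F|_\rho$ is obtained by deleting falsified terms and satisfied literals. Decision trees are written out explicitly.

\paragraph{Circuits.} By De Morgan's laws, we assume that all gates are OR gates, with negations on wires and possibly at the output. We also assume that the output is a gate and that all other gates lead to it. Inputs have \emph{height} $0$, and the height of a gate is one more than the largest height of a node feeding it.

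Suppose that a circuit has size at most $s$, and that every node feeding a gate $g$ comes with a decision tree of depth at most $m$. The \emph{DNF of $g$} has a term for each consistent path, in one of these trees, that makes a wire into $g$ true. It has width at most $m$ and at most $s2^m$ terms. It agrees with $g$ at every input at which these trees are correct.

\paragraph{Reasoning in $\PV_1$.} We use arithmetic on explicit lists of rationals, and induction for quantifier-free formulas. To prove that two objects produced by an algorithm agree at every $x$, we fix $x$ and use induction on the steps of the algorithm. The following inequalities are provable in $\PV_1$, for rationals $x_v\ge0$ and integers $j,a\in\Log$ with $a\ge1$:
\begin{align}
\textstyle\sum_v x_v\le\frac12\ &\Longrightarrow\ \textstyle\prod_v(1+x_v)\le1+2\sum_vx_v,\label{eq:up}\\
\text{all }x_v\le1\text{ and }\textstyle\sum_vx_v\ge2j\ &\Longrightarrow\ \textstyle\prod_v(1+x_v)\ge2^j,\label{eq:low}\\
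&\phantom{\Longrightarrow}\ (1-1/a)^a\le1/2.\label{eq:half}
\end{align}
The first follows by induction. For the second, greedily form $j$ groups, each with sum in $[1,2)$; each group contributes a factor of at least $2$. The third follows from $(1+1/a)^a\ge2$.

\subsection{Conditional Expectations in $\PV_1$}

Fix an alphabet $\Sigma\subseteq\{0,1,*\}$ and rational weights $\pi(a)\ge0$, for $a\in\Sigma$, that sum to $1$.

\begin{definition}[Product Sums]
A \emph{product sum} over a variable set $V$ is an explicit expression
$f(y)=\sum_jc_j\prod_{v\in V}g_{j,v}(y_v)$, with $c_j\in\mathbb Q$ and $g_{j,v}\colon\Sigma\to\mathbb Q$. Its \emph{formal mean} is
\[
\Ef f=\sum_jc_j\prod_{v\in V}\ \sum_{a\in\Sigma}\pi(a)g_{j,v}(a).
\]
\end{definition}

The formal mean is a $\PV$ function of the expression, and it is linear. The square of a product sum is regarded as a product sum by multiplying it out.

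\begin{lemma}[Greedy Choice Lemma]\label{lem:greedy}
Provably in $\PV_1$, a $\PV$ function maps a product sum $f$ to some $y\in\Sigma^V$ with $f(y)\le\Ef f$.
\end{lemma}
\begin{proof}
For a prefix $u$ of an assignment, let $f[u]$ be the formal mean of $f$ with the variables of $u$ substituted. Distributivity gives $f[u]=\sum_a\pi(a)f[ua]$. So some $a$ has $f[ua]\le f[u]$, and we append it. The invariant $f[u]\le\Ef f$ is quantifier-free, and $f[y]=f(y)$ for a complete assignment $y$.
\end{proof}

\section{A Switching Lemma in $\PV_1$}\label{sec:pv}

Throughout this section, $m\ge16$ and $2^m\in\Log$. Let $K=2^\ell$ be the least power of two with $K\ge5m$, and put
\[
\kappa=K^6,\qquad t=\lfloor m/\ell\rfloor,\qquad \Lambda=K^{19(\ell+1)}.
\]
Then $K\ge128$ and $m\ge2\ell$, so
\begin{equation}\label{eq:t}
2^{m/2}\le K^t\le2^m .
\end{equation}
Each lemma in this section describes a $\PV$ function, and asserts that $\PV_1$ proves its stated properties. Every list in the proofs has length $2^{O(m)}\cdot|V|^{O(1)}$, where $V$ is the set of variables.

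\subsection{Exact Sparsification}

\begin{definition}[Spread Family]
A nonempty set $\cG$ of terms is \emph{spread} if all its terms have the same width $k$, with $1\le k\le m$, and every nonempty set $B$ of literals is contained in at most $\kappa^{-|B|}|\cG|$ of its terms.
\end{definition}

Only subsets $B$ of terms matter, so this property is decidable in polynomial time.

\begin{lemma}[Kernel Lemma]\label{lem:kernel}
Given a DNF $F$ of width at most $w\le m$, we can compute a DNF $F'$ and a list of at most $|F|$ spread families such that:
\begin{enumerate}
\item $F'$ has width at most $w$, and $|F'|\le\min\{|F|,\,2\kappa^w\}$;
\item $F(x)=F'(x)$ for every $x$ that satisfies a term in each family of the list.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that, for some $k$, the current DNF has more than $\kappa^k$ terms of width $k$. Among the subsets $A$ of these terms, take a largest one that is contained in more than $\kappa^{k-|A|}$ of them. The empty set qualifies, and no set of size $k$ does, so $A$ exists and $|A|<k$. Let $\cG$ consist of the sets $T\setminus A$, for the terms $T\supseteq A$ of width $k$.

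If a nonempty set $B$ is contained in a member of $\cG$, then it is disjoint from $A$. By the choice of $A$, it is contained in at most $\kappa^{k-|A|-|B|}<\kappa^{-|B|}|\cG|$ members. So $\cG$ is spread. Add $\cG$ to the list, and replace the corresponding terms $T$ by the single term $A$. If $x$ satisfies a term of $\cG$, the replacement does not change the value at $x$.

Each step decreases the number of terms, so there are at most $|F|$ steps. At the end, at most $\sum_{k\le w}\kappa^k\le2\kappa^w$ terms remain.
\end{proof}

The next lemma meets the condition in item 2 for many DNFs at once.

\begin{lemma}[Simultaneous Satisfaction Lemma]\label{lem:satisfy}
Given spread families $\cG_1,\dots,\cG_M$ over $V$, with $M\le2^{4m}$, we can compute a restriction that fixes at most $|V|/2$ variables and satisfies a term in every $\cG_i$.
\end{lemma}
\begin{proof}
Let $k_i$ be the width of $\cG_i$, and let $\mu_{i,v}$ be the fraction of its terms that mention the variable $v$. Then $\mu_{i,v}\le2/\kappa$ and $\sum_v\mu_{i,v}=k_i\le K$.

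We extend the restriction in at most $4m+1\le K$ rounds. After $a$ rounds, let $D$ be its domain, and let $J$ be the set of indices $i$ for which no term of $\cG_i$ is satisfied yet. We maintain
\begin{equation}\label{eq:inv}
|J|\le2^{-a}M,\qquad \sum_{v\in D}\mu_{i,v}\le\frac a{2K}\ \text{ for all }i,\qquad |D|\le\frac{a|V|}{2K}.
\end{equation}
These conditions are quantifier-free and hold at $a=0$. At $a=4m+1$ they imply the lemma. We stop early if $J$ is empty.

In one round we choose $y\in\{0,1,*\}^{V\setminus D}$, and fix the variables $v$ with $y_v\ne*$. We use the weights $\pi(0)=\pi(1)=q$ and $\pi(*)=1-2q$, where $q=K^{-4}$.

\paragraph{Step 1: Satisfying most families.} Fix $i\in J$ and write $k=k_i$. Let $\cH$ be the set of terms of $\cG_i$ that have no variable in $D$. By \eqref{eq:inv}, $|\cH|\ge|\cG_i|/2$. Let $X_i(y)$ be the number of terms of $\cH$ that $y$ satisfies, and put
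\[
Z_i=\Bigl(1-\frac{X_i}{q^k|\cH|}\Bigr)^2 .
\]
This is a product sum, and it equals $1$ when $X_i=0$. The indicator of a term has formal mean $q^k$. The product of the indicators of $T$ and $T'$ has formal mean $q^{2k-|T\cap T'|}$ if the terms are consistent, and $0$ otherwise. Hence
\begin{align*}
\Ef Z_i&\le\frac1{|\cH|^2}\sum_{T,T'\in\cH}\bigl(q^{-|T\cap T'|}-1\bigr)
\le\frac1{|\cH|^2}\sum_{T\in\cH}\ \sum_{\varnothing\ne B\subseteq T}q^{-|B|}\kappa^{-|B|}|\cG_i|\\
&\le2\bigl((1+K^{-2})^k-1\bigr)\le\frac4K .
\end{align*}
The second inequality uses spreadness, the third uses $q\kappa=K^2$, and the last uses \eqref{eq:up}.

\paragraph{Step 2: Protecting every family.} For $i\in[M]$ put $x_{i,v}=K^3\mu_{i,v}/4\le1$, and let
\[
Y_i=\prod_{v\in V\setminus D}\bigl(1+x_{i,v}\cdot\mathbf 1[y_v\ne*]\bigr).
\]
Since $\sum_v2qx_{i,v}=k_i/(2K)\le1/2$, inequality \eqref{eq:up} gives $\Ef Y_i\le2$. Suppose that the sum of $\mu_{i,v}$ over the variables fixed by $y$ exceeds $1/(2K)$. Then the sum of $x_{i,v}$ over them exceeds $K^2/8\ge2K$, and \eqref{eq:low} gives $Y_i\ge2^K$.

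\paragraph{Step 3: Choosing $y$.} Let $N(y)$ be the number of variables that $y$ fixes, so that $\Ef N\le2q|V|$. Consider the product sum
\[
\Phi=\frac2{|J|}\sum_{i\in J}Z_i\ +\ 2^{-K}\sum_{i\in[M]}Y_i\ +\ \frac{2K}{|V|}\,N .
\]
We have $\Ef\Phi\le8/K+2^{1-m}+4/K^3<1$. Lemma~\ref{lem:greedy} yields $y$ with $\Phi(y)<1$. The three summands are nonnegative, so each is less than $1$.

By the first, fewer than $|J|/2$ indices $i\in J$ have $X_i=0$. By the second, each sum $\sum_{v\in D}\mu_{i,v}$ grows by at most $1/(2K)$. By the third, $|D|$ grows by less than $|V|/(2K)$. Thus \eqref{eq:inv} holds for $a+1$.
\end{proof}

\subsection{Halving the Width}

\begin{lemma}[Free Set Lemma]\label{lem:free}
Let $1\le h\le t$, $M\le2^{2m}$, and $|V|\ge K^{19}$. Given families $\cA_1,\dots,\cA_M$ of $h$-element subsets of $V$, each with at most $K^{13h}$ members, we can compute $S\subseteq V$ and $U_1,\dots,U_M\subseteq S$ such that
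\[
|S|\ge\frac{|V|}{2K^{18}},\qquad |U_i|<t,
\]
and no member of $\cA_i$ is contained in $S\setminus U_i$. If $h=t$, then every $U_i$ is empty.
\end{lemma}
\begin{proof}
Put $r=\lceil t/h\rceil$, so that $t\le hr<2t$. An \emph{obstruction} is an $r$-tuple of pairwise disjoint members of one family $\cA_i$. By \eqref{eq:t}, there are at most $MK^{13hr}\le2^{28m}$ obstructions, so we can list them.

Encode $S$ by its characteristic vector, with $\pi(1)=p=K^{-18}$. Let $W$ be the number of obstructions whose members all lie in $S$. Since $M\le K^{4t}$ by \eqref{eq:t},
\[
\Ef W\le MK^{13hr}p^{hr}\le K^{4t-5t}\le1/K.
\]
Also, $Z=(1-|S|/(p|V|))^2$ has formal mean $(1-p)/(p|V|)\le1/K$. Lemma~\ref{lem:greedy} gives $S$ with $W+4Z<1$. Hence $W=0$ and $|S|\ge p|V|/2$.

For each $i$, greedily pick a maximal collection of pairwise disjoint members of $\cA_i$ inside $S$, and let $U_i$ be its union. The collection has at most $r-1$ members, so $|U_i|\le(r-1)h<t$. By maximality, no member lies in $S\setminus U_i$. If $h=t$, then $r=1$ and $U_i=\varnothing$.
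\end{proof}

Call a DNF \emph{small} if it has at most $2^{2m}$ terms.

\begin{lemma}[Width Halving Lemma]\label{lem:halve}
Let $1\le w\le t$, $M\le2^{2m}$, and $|V|\ge K^{20}$. Given small DNFs $F_1,\dots,F_M$ over $V$ of width at most $w$, we can compute:
\begin{enumerate}
\item a restriction $\rho$ with at least $|V|/K^{19}$ free variables;
\item for each $i$, a set $U_i$ of fewer than $t$ free variables;
\item for each $\alpha\in\zo^{U_i}$, a small DNF $F_{i,\alpha}$ on the free variables, of width at most $\lfloor w/2\rfloor$, such that $F_i(x)=F_{i,\alpha}(x)$ whenever $x$ extends $\rho$ and $\alpha$.
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:kernel} to every $F_i$. This gives DNFs $F_i'$ and at most $2^{4m}$ spread families in total. Apply Lemma~\ref{lem:satisfy} to these families, and let $\sigma$ be the resulting restriction. Then $F_i$ and $F_i'$ agree on all extensions of $\sigma$. The set $V'$ of variables left free has size at least $|V|/2\ge K^{19}$.

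Put $h=\lfloor w/2\rfloor+1\le t$. Let $\cA_i$ consist of the $h$-element sets of variables that occur together in a term of $F_i'|_\sigma$. Then
\[
|\cA_i|\le2\kappa^w\cdot2^w\le(4\kappa)^{2h}=(16K^{12})^h\le K^{13h}.
\]
Apply Lemma~\ref{lem:free} over $V'$ to obtain $S$ and the sets $U_i$. Let $\rho$ extend $\sigma$ by setting $V'\setminus S$ to $0$. It leaves $|S|\ge|V|/(4K^{18})\ge|V|/K^{19}$ variables free.

Every term of $F_i'|_\rho$ has fewer than $h$ variables outside $U_i$, since otherwise a member of $\cA_i$ would lie in $S\setminus U_i$. So we may take $F_{i,\alpha}=F_i'|_{\rho\cup\alpha}$.
\end{proof}

\begin{theorem}[Feasible Switching Lemma]\label{thm:switch}
Provably in $\PV_1$, a $\PV$ function does the following. Its input is a list of at most $2^m$ small DNFs $F_i$ of width at most $m$, over a set $V$ with $|V|\ge K\Lambda$. Its output is a restriction $\rho$ with at least $|V|/\Lambda$ free variables and, for each $i$, a decision tree of depth at most $m$ that agrees with $F_i$ on all extensions of $\rho$.
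\end{theorem}
\begin{proof}
We first reduce the width below $t$. Let $\cA_i$ consist of the $t$-element sets of variables that occur together in a term of $F_i$. By \eqref{eq:t}, $|\cA_i|\le2^{3m}\le K^{6t}$. Apply Lemma~\ref{lem:free} with $h=t$, and set the variables outside $S$ to $0$. All the DNFs now have width less than $t$, and at least $|V|/K^{19}$ variables are free.

Next we halve the width repeatedly. After $j$ halvings, we have a restriction with at least $|V|/K^{19(j+1)}$ free variables. For each $i$, we also have a tree of depth at most $jt$, whose leaves carry small DNFs on the free variables of width at most $\lfloor t/2^j\rfloor$. For every $x$ that extends the restriction, $F_i(x)$ is the value at $x$ of the DNF in the leaf that $x$ reaches. The trees may query variables that have since been fixed. For $j=0$, each tree is a single leaf.

Suppose that $\lfloor t/2^j\rfloor\ge1$. Since $t<2^\ell$, we have $j<\ell$. So the trees have depth at most $\ell t\le m$ and at most $2^{2m}$ leaves in total, and at least $K\Lambda/K^{19\ell}=K^{20}$ variables are free. Apply Lemma~\ref{lem:halve} to the DNFs at all the leaves. Replace each leaf by the complete tree that queries the set $U$ supplied for it, with the new DNFs at the new leaves. This gives the situation described above for $j+1$.

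After at most $\ell$ halvings, all leaf DNFs have width $0$ and are therefore constants. The trees have depth at most $\ell t\le m$, and at least $|V|/\Lambda$ variables are free.
\end{proof}

\subsection{Worst-Case Lower Bound: Proof of Theorem~\ref{thm:pv}}

\begin{proof}
Put $m=\max\{16,\log s\}$, so that $s\le2^m\in\Log$ and $\ell=O(\log\log s)$. We have $K\Lambda^d=2^{\ell+19d\ell(\ell+1)}$. So, for a large enough absolute constant $c$, the hypothesis gives $n\ge K\Lambda^d$.

We compute restrictions $\varnothing=\rho_0\subseteq\rho_1\subseteq\dots\subseteq\rho_d$, where $\rho_i$ has at least $n/\Lambda^i$ free variables. Along with $\rho_i$ we compute a decision tree of depth at most $m$ for every node of height $i$. Inputs have trees of depth $1$.

In step $i\ge1$, take the DNFs of the gates of height $i$, restricted by $\rho_{i-1}$. There are at most $2^m$ of them, they are small, and their width is at most $m$. At least $n/\Lambda^{i-1}\ge K\Lambda$ variables are free. Theorem~\ref{thm:switch} supplies $\rho_i$ and the new trees. The bounds on all these objects do not depend on $i$, so the whole iteration is a $\PV$ function.

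Fix any $x$ that extends $\rho_d$. By induction over the gates in order of height, every gate agrees with its tree at $x$.

Let $x^0$ extend $\rho_d$ by zeros. The tree of the output gate queries at most $m$ variables on $x^0$, while at least $K>m$ variables are free. Let $x^1$ be obtained from $x^0$ by flipping a free variable that is not queried. Then $C(x^0)=C(x^1)$ and $\oplus_n(x^0)\ne\oplus_n(x^1)$. The function $\Err$ evaluates $C$ on both strings and returns one on which it errs.
\end{proof}

\section{H\aa stad's Switching Lemma in $\APX_1$}\label{sec:apx}

All lemmas in this section are provable in $\APX_1$. This theory has induction for quantifier-free formulas in the language $\PV(\Pp)$ of polynomial-time functions with oracle $\Pp$. We need the following facts, for $\eta^{-1},\delta^{-1}\in\Log$. The first three are instances of the axioms, and the fourth is proved in \cite[Section 3.1]{CLOW26}.
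\begin{enumerate}
\item[(P1)] $\Pp_\eta(E)\in[0,1]$. If $E$ reads no input, then $\Pp_\eta(E)$ is its output.
\item[(P2)] $|\Pp_\delta(E)-\Pp_\eta(E)|\le\delta+2\eta$.
\item[(P3)] $\Pp_\eta(E)$ is within $3\eta$ of the average of $\Pp_\eta$ over the two ways to fix the last input of $E$.
\item[(P4)] $\Pp_\eta(E)$ changes by at most $3\eta$ if the inputs are permuted, or if $E$ is replaced by a circuit on the same inputs that computes the same function.
\end{enumerate}
We abbreviate $\Pp_\eta$ by $\Pp$. We write $a\lesssim b$ for $a\le b+\eta Q$, where $Q$ is a fixed polynomial in the $\Log$-sized parameters of the statement at hand, \emph{not including} $\eta^{-1}$. We write $a\approx b$ if $a\lesssim b\lesssim a$. The precision $\eta$ is chosen last.

\subsection{Adaptive Averaging}

For a partial assignment $\tau$, let $E|_\tau$ be the restricted circuit on the remaining inputs. Let $B$ be a set of these inputs with $2^{|B|}\in\Log$. Then
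\begin{equation}\label{eq:split}
\Bigl|\Pp(E|_\tau)-2^{-|B|}\sum_{\sigma\in\zo^B}\Pp(E|_{\tau\cup\sigma})\Bigr|\le9\eta|B|.
\end{equation}
For $|B|=1$, move the input to the last position by (P4), apply (P3), and apply (P4) again. The general case follows by induction on $|B|$.

A \emph{strategy} is a $\PV$ function, possibly with parameters, that looks at $\tau$ and either stops or names a nonempty set $B$ of unassigned inputs to be read next. We require that $2^{|B|}$ be bounded by a given element of $\Log$. A \emph{potential} for the strategy is a rational-valued $\PV$ function $\varphi$ with the following property. Whenever the strategy reaches $\tau$ and names $B$, the value $\varphi(\tau)$ is at least the average of $\varphi(\tau\cup\sigma)$ over $\sigma\in\zo^B$.

\begin{lemma}[Descent Lemma]\label{lem:descent}
Let $E_1,\dots,E_M$ be circuits on the same $N$ inputs, let $\lambda_1,\dots,\lambda_M$ be rationals, and put $\Psi(\tau)=\sum_j\lambda_j\Pp(E_j|_\tau)$. For every strategy with potential $\varphi$, a $\PV(\Pp)$ function finds a reachable $\tau$ at which the strategy stops and
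\[
\Psi(\tau)-\varphi(\tau)\ \ge\ \Psi(\varnothing)-\varphi(\varnothing)-9\eta N\sum_j|\lambda_j| .
\]
\end{lemma}
\begin{proof}
Start from $\varnothing$. When the strategy names $B$, extend $\tau$ by the $\sigma\in\zo^B$ that maximizes $\Psi-\varphi$. By \eqref{eq:split} and the definition of a potential, $\Psi-\varphi$ decreases by at most $9\eta|B|\sum_j|\lambda_j|$. At most $N$ inputs are assigned in total, and the invariant is quantifier-free.
\end{proof}

We record three consequences.
\begin{itemize}
\item \emph{Averaging.} For any set of inputs, we can find an assignment $\tau$ to it with $\Psi(\tau)\gtrsim\Psi(\varnothing)$. To see this, read the inputs one at a time and take $\varphi=0$. Fixing all inputs and using (P1) gives the union bound.
\item \emph{Unused inputs.} Fixing inputs on which $E$ does not depend changes $\Pp(E)$ only up to $\approx$. Indeed, by (P4) all the restrictions have nearly the same value, and averaging applies to both $\Pp(E)$ and $-\Pp(E)$.
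\item \emph{Tree bounds.} Suppose that, wherever the strategy stops, $E|_\tau$ computes a constant that is at most $\varphi(\tau)$. Then $\Pp(E)\lesssim\varphi(\varnothing)$.
\end{itemize}

\subsection{Random Restrictions}

Let $p=2^{-b}$, with $b\ge1$ and $2^b\in\Log$. A \emph{seed} over $V$ is a pair $(a,z)$, where $a$ consists of a block $a_v\in\zo^b$ for each $v\in V$, and $z\in\zo^V$. Call $v$ a \emph{star} if $a_v=1^b$, and let $S(a)$ be the set of stars. The restriction $\rho(a,z)$ leaves the stars free and sets the other variables according to $z$.

\begin{lemma}[Star Count Lemma]\label{lem:stars}
Let $\nu\ge 1$ be an integer with $|V|\ge4\nu/p$. The circuit $E(a,z)$ that tests $|S(a)|<\nu$ satisfies $\Pp(E)\lesssim2^{-\nu}$.
\end{lemma}
\begin{proof}
Read the blocks of $a$ in order. After $j$ blocks, of which $f$ are stars, let $\varphi=2^{\nu-f}(1-p/2)^{|V|-j}$. This is a potential, because $p/2+(1-p)=1-p/2$. It is at least $1$ at the end if $f<\nu$. By \eqref{eq:half}, its initial value is at most $2^{\nu}2^{-2\nu}$. Apply the tree bound.
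\end{proof}

Fix an order on the terms of a DNF $F$. The \emph{canonical tree} of $F$ under $\rho$ is defined as usual. At each node, consider the first term that is not falsified by $\rho$ and the answers so far. If there is none, output $0$. If it is satisfied, output $1$. Otherwise, query all its unassigned variables in order and continue. This tree agrees with $F$ on all extensions of $\rho$.

Suppose that $F$ has width at most $w$ and that $2^{k+w}\in\Log$. By exploring each branch until it has made $k$ queries, we can decide in polynomial time whether the tree has depth at least $k$, and we can construct it if not. Let $\Bad(a,z)$ be the circuit that tests whether the canonical tree under $\rho(a,z)$ has depth at least $k$.

\begin{lemma}[Switching Lemma]\label{lem:hastad}
If $k,w\ge1$, $2^{k+w}\in\Log$, and $pw\le1/64$, then $\Pp(\Bad)\lesssim2\cdot4^{-k}$.
\end{lemma}
\begin{proof}
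For $k\le u<k+w$ and $\alpha\in\zo^u$, let $E_\alpha(a,z)$ be the following decoder. It starts with $y=z$ and $U=\varnothing$. It repeats the steps below, and accepts as soon as $|U|=u$.
\begin{enumerate}
\item Find the first term $T$ of $F$ that $y$ satisfies. Reject if there is none.
\item Read the blocks $a_v$ for the variables $v$ of $T$ that have not been read before, and let $B$ be the set of stars among them. Reject if $B=\varnothing$ or $|U|+|B|>u$.
\item Overwrite $y$ on $B$ with the next $|B|$ bits of $\alpha$, and add $B$ to $U$.
\end{enumerate}
Every star that has been read is put in $U$. So $B$ is exactly the set of stars of $T$ outside $U$.

\paragraph{Step 1: Bad restrictions are decoded.} We claim that
\begin{equation}\label{eq:decode}
\Pp(\Bad)\ \lesssim\ \sum_{u=k}^{k+w-1}\ \sum_{\alpha\in\zo^u}2^u\,\Pp(E_\alpha).
\end{equation}
Let $\Psi$ be the left side minus the right side. The sum of the absolute values of its coefficients is at most $4^{k+w}$, which is in $\Log$. By averaging, fix first $a$ and then the bits of $z$ outside $S(a)$. This gives $\tau$ with $\Psi(\tau)\gtrsim\Psi(\varnothing)$, so it suffices to show $\Psi(\tau)\lesssim0$. The circuit $\Bad|_\tau$ computes a constant, and we are done if that constant is $0$.

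Otherwise, some path of the canonical tree makes at least $k$ queries. Let $T_1,\dots,T_r$ be the terms that it processes, where $r$ is least such that the corresponding sets $B_1,\dots,B_r$ of queried variables have total size $u\ge k$. Then $u<k+w$. Let $\alpha\in\zo^u$ list the answers on the path. Let $\sigma$ assign to each $B_j$ the values required by $T_j$.

We check that $E_\alpha|_\tau$ accepts whenever $z$ extends $\sigma$. By induction, at the start of iteration $j$ we have $U=B_1\cup\dots\cup B_{j-1}$. Moreover, $y$ agrees with the restriction, with the answers on $U$, and with $\sigma$ on $B_j$. So the terms before $T_j$ are false at $y$, and $T_j$ is true. The decoder therefore finds $T_j$ and $B=B_j$. After $r$ iterations it accepts.

Now \eqref{eq:split}, applied to the $u$ inputs in the domain of $\sigma$, gives $\Pp(E_\alpha|_\tau)\gtrsim2^{-u}$. Hence $\Psi(\tau)\lesssim0$, which proves \eqref{eq:decode}.

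\paragraph{Step 2: The decoder rarely accepts.} We claim that $\Pp(E_\alpha)\lesssim(4pw)^u$ for $\alpha\in\zo^u$. By averaging, we may fix $z$. The decoder is then a strategy that reads blocks of $a$. It runs for at most $u$ iterations, so it reads at most $uw$ blocks. It accepts only after finding $u$ stars.

Put $\lambda=1/(2pw)\ge1$. After $j$ blocks, of which $f$ are stars, let
\[
\varphi=\lambda^{f-u}\Bigl(1+\frac1{2w}\Bigr)^{uw-j}.
\]
This is a potential, because $p\lambda+(1-p)\le1+1/(2w)$. It is nonnegative, and it is at least $1$ when the decoder accepts. By \eqref{eq:up}, its initial value is at most $(2pw)^u\cdot2^u$. The claim follows from the tree bound.

\paragraph{Combining the estimates.} Substituting into \eqref{eq:decode},
\[
\Pp(\Bad)\ \lesssim\ \sum_{u=k}^{k+w-1}(16pw)^u\ \le\ 2\cdot4^{-k}.\qedhere
\]
\end{proof}

\subsection{Average-Case Lower Bound: Proof of Theorem~\ref{thm:apx}}

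For a restriction $\rho$ of the inputs of $C$, write $A_\rho$ for $T_C|_\rho$.

\begin{lemma}[Layer Lemma]\label{lem:layer}
Let $\rho$ have free set $V$, and let $F_1,\dots,F_M$ be DNFs over $V$ of width at most $w$. Suppose that $p,w,k,\nu$ satisfy the hypotheses of Lemmas~\ref{lem:stars} and~\ref{lem:hastad}, that $\Pp(A_\rho)\ge1/2$, and that
\[
\gamma:=2M4^{-k}+2^{-\nu}\le1/4 .
\]
If $\eta$ is small enough, a $\PV(\Pp)$ function finds $\rho'\supseteq\rho$ such that at least $\nu$ variables are free, every $F_i$ has a canonical tree of depth less than $k$ under $\rho'$, and $\Pp(A_{\rho'})\gtrsim\Pp(A_\rho)-\gamma$.
\end{lemma}
\begin{proof}
We use two circuits on inputs $(a,z,x)$, where $(a,z)$ is a seed and $x\in\zo^V$. The circuit $E$ accepts if $|S(a)|<\nu$, or if some $F_i$ has a canonical tree of depth at least $k$ under $\rho(a,z)$. By the two lemmas and the union bound, $\Pp(E)\lesssim\gamma$.

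The circuit $A$ evaluates $A_\rho$ on the string that agrees with $x$ on $S(a)$ and with $z$ elsewhere. For each $a$, the circuit $A|_a$ computes $A_\rho$, up to unused inputs and a permutation of the inputs. Hence $\Pp(A|_a)\approx\Pp(A_\rho)$ for every $a$, and averaging gives $\Pp(A)\approx\Pp(A_\rho)$.

By averaging again, find an assignment $\tau=(a,z)$ with
\[
\Pp(A|_\tau)-\Pp(E|_\tau)\ \gtrsim\ \Pp(A_\rho)-\gamma\ \ge\ 1/4 .
\]
The circuit $E|_\tau$ computes a constant. If that constant were $1$, the left side would be $\lesssim0$, which is impossible for small $\eta$. So it is $0$. Take $\rho'=\rho\cup\rho(a,z)$. Since $A|_\tau$ computes $A_{\rho'}$ up to unused inputs, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:apx}]
We may assume that the output gate has height exactly $d$. Put $k=\log(1/\eps)+4$ and $t=\log s+k$, so that $4^t\in\Log$. Let $p$ be the largest power of two with $p\le1/(64t)$. Layer $i\in[d]$ uses the following parameters:
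\[
(w_i,p_i)=\begin{cases}(1,\,1/64)&i=1,\\(t,\,p)&i>1,\end{cases}\qquad
k_i=\begin{cases}t&i<d,\\k&i=d,\end{cases}\qquad
\nu_d=k,\quad\nu_{i-1}=4\nu_i/p_i .
\]
Then $\nu_0\le256\,(512t)^{d-1}k$, which is at most $n$ if $c$ is a large enough absolute constant.

Let $M_i$ be the number of gates of height $i$, so $M_d=1$. Put $\gamma_i=2M_i4^{-k_i}+2^{-\nu_i}$. The $\nu_i$ are distinct integers that are at least $k$. Therefore
\[
\sum_{i=1}^d\gamma_i\ \le\ 2s4^{-t}+2\cdot4^{-k}+2\cdot2^{-k}\ \le\ 3\cdot2^{-k}\ \le\ \eps/4 .
\]
All parameters are polynomially bounded in $n$, $s$, and $1/\eps$. So a single polynomial $Q\ge2$ in these three quantities bounds the error factor in every application of Lemma~\ref{lem:layer}, and in the last step below. Choose $\eta$ with $(d+2)\eta Q<\eps/4$.

Suppose that $\Pp_\delta(T_C)>1/2+\eps+\delta$. By (P2), $\Pp(T_C)\ge1/2+\eps-\eta Q$. Start from $\rho_0=\varnothing$. For $i=1,\dots,d$, apply Lemma~\ref{lem:layer} with the parameters of layer $i$ to the DNFs of the gates of height $i$, restricted by $\rho_{i-1}$. These DNFs have width at most $w_i$. We obtain $\rho_i$ with at least $\nu_i$ free variables, trees of depth less than $k_i$ for these gates, and
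\[
\Pp(A_{\rho_i})\ \ge\ \frac12+\eps-\sum_{j\le i}\gamma_j-(i+1)\eta Q .
\]
The right side stays above $1/2$, so the lemma applies at every step. The iteration is a $\PV(\Pp)$ function, and its invariant is quantifier-free.

As in Section~\ref{sec:pv}, every gate agrees with its tree on all extensions of $\rho_d$. So $C|_{\rho_d}$ is computed by a tree of depth less than $k$, on at least $k$ free variables. Apply Lemma~\ref{lem:descent} to $A_{\rho_d}$, with this tree as the strategy and $\varphi=0$. We reach a leaf, at which $C$ is constant and some variable $v$ is still free. By averaging, fix all remaining variables except $v$.

The resulting circuit has one input, and it accepts exactly one of the two values of $v$. By (P1) and (P3), its value under $\Pp$ is $\approx1/2$. Hence $\Pp(A_{\rho_d})\le1/2+\eta Q$. This contradicts the lower bound $\Pp(A_{\rho_d})\ge1/2+3\eps/4-(d+1)\eta Q$.
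\end{proof}

\end{document}
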